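\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,slashed}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\D}{\slashed{D}}
\newcommand{\p}{\slashed{\partial}}
\newcommand{\Mn}{\mathrm{M}(n)}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}

\title[Dirac-harmonic maps into stationary Lorentzian manifolds]{Regularity for Dirac-harmonic maps into stationary Lorentzian manifolds without a Coulomb gauge}
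\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ai and Zhu that weakly Dirac-harmonic maps from a closed spin surface into a stationary Lorentzian manifold are H\"older continuous, and smooth when the target is smooth. A conservation law is obtained directly from Wente's inequality, with no Coulomb gauge and no Hardy--BMO duality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dirac-harmonic maps \cite{CJLW06} couple a map from a surface to a spinor field, as in the supersymmetric sigma model. Their action is conformally invariant, so the equation of the map has a right-hand side that is a priori only integrable. This note concerns the regularity problem for the Lorentzian targets studied by Ai and Zhu \cite{AZ}, whose setting we keep.

Let $(M,g_M)$ be a smooth closed spin Riemann surface with spinor bundle $\Sigma M$. Let $(N,g_N)$ be a compact Riemannian manifold, isometrically embedded in $\R^K$ as a $C^3$ submanifold. A \emph{stationary Lorentzian manifold} is the product $\cN=\R\times N\subset\R^{K+1}$ with a metric
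\begin{equation}\label{eq:metric}
  g_{\cN}=-\lambda\,(dt+\vartheta)^2+g_N,
\end{equation}
where the function $\lambda>0$ and the $1$-form $\vartheta$ on $N$ are of class $C^2$. We write $\mathcal X^w(M,\cN)$ for the set of pairs
\[
  (\phi,\psi)\in W^{1,2}(M,\R^{K+1})\times W^{1,4/3}(M,\Sigma M\otimes\R^{K+1})
\]
such that $\phi(x)\in\cN$ and $\psi(x)\in\Sigma_xM\otimes T_{\phi(x)}\cN$ for a.e.\ $x$. With $\D$ the Dirac operator along $\phi$, the action is
\[
  \mathcal L(\phi,\psi)=\frac12\int_M g_{\cN}\bigl(d\phi(e_\alpha),d\phi(e_\alpha)\bigr)
  +\frac12\int_M\langle\psi,\D\psi\rangle_{\Sigma M\otimes\phi^{-1}T\cN},
\]
where $\{e_\alpha\}$ is an orthonormal frame of $M$.

\begin{defn}
The critical points of $\mathcal L$ on $\mathcal X^w(M,\cN)$ are called \emph{weakly Dirac-harmonic maps}.
\end{defn}

We give a new proof of the main theorem of \cite{AZ}. It yields every H\"older exponent.

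\begin{mthm}\label{thm:main}
Let $\cN$ be a $C^3$ stationary Lorentzian manifold with a $C^2$ metric \eqref{eq:metric}. For every weakly Dirac-harmonic map $(\phi,\psi)\in\mathcal X^w(M,\cN)$, the map $\phi$ belongs to $C^{0,\gamma}(M,\cN)$ for all $0<\gamma<1$.
\end{mthm}

Higher regularity then follows by classical means. For completeness we also prove this second result of \cite{AZ}.

\begin{mthm}\label{thm:smooth}
A weakly Dirac-harmonic map $(\phi,\psi)$ from $M$ into a smooth pseudo-Riemannian manifold is smooth as soon as $\phi$ is continuous.
\end{mthm}

For harmonic maps from surfaces into compact Riemannian manifolds, regularity was proved by H\'elein with moving frames; see \cite{Hel}. Rivi\`ere \cite{Riv} extended it to all systems $-\Delta\phi=\Omega\cdot\nabla\phi$ with antisymmetric $\Omega\in L^2$. He turned such a system into a conservation law by means of a bounded matrix function $P$, with bounded inverse, that solves
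\begin{equation}\label{eq:riv}
  \div(\nabla P-P\Omega)=0.
\end{equation}
He found $P$ by perturbing Uhlenbeck's Coulomb gauge, and the recent work \cite{Bay} takes the same route. Rivi\`ere and Struwe \cite{RS} bypassed \eqref{eq:riv} by combining the gauge with Hardy--BMO duality, and Schikorra \cite{Sch} shortened their argument by constructing the gauge variationally. See also Sharp \cite{Sha} for a short proof by holomorphic frames. Elementary proofs without a gauge are known for spherical targets \cite{CWY} and under the assumption $\div\Omega\in L^q$, $q>1$ \cite{DiF}, which is not available here. For Dirac-harmonic maps, regularity was shown in \cite{CJLW05} for spheres, in \cite{Zhu09} for hypersurfaces, and in \cite{WX,CJWZ} for all compact Riemannian targets.

For Lorentzian targets the potential need not be antisymmetric. Zhu \cite{Zhu13} found that, for harmonic maps into \eqref{eq:metric}, it is antisymmetric up to a multiple of the conserved current of $\partial_t$, and he adapted the method of \cite{RS} to such potentials. Ai and Zhu added the source terms produced by the spinor. We use the same structure, in the following form. Here $\Mn$ is the space of real $n\times n$ matrices.

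\begin{mthm}\label{thm:system}
Let $D\subset\R^2$ be a disc, let $Q,Q^{-1},F_1,\dots,F_l\in W^{1,2}\cap L^\infty(D,\Mn)$, and let
\begin{equation}\label{eq:Omega}
  \Omega=\Theta+\sum_{k=1}^lF_kV_k,\qquad
  \Theta\in L^2(D,\mathfrak{so}(n)\otimes\R^2),\quad V_k\in L^2(D,\R^2),\quad\div V_k=0.
\end{equation}
If $h\in L^p(D,\R^n\otimes\R^2)$ with $2<p<\infty$, then every weak solution $\phi\in W^{1,2}(D,\R^n)$ of
\begin{equation}\label{eq:system}
  -\div(Q\nabla\phi)=\Omega\cdot Q\nabla\phi+\div h
\end{equation}
belongs to $C^{0,1-2/p}_{\mathrm{loc}}(D)$.
\end{mthm}

The new step is a direct construction of Rivi\`ere's matrix. To see the idea, take $Q=I$ and $\Omega$ antisymmetric. If $P$ solves \eqref{eq:riv} and $W=\nabla P-P\Omega$, then $\Omega$ cancels from
\[
  \nabla(PP^T)=WP^T+PW^T.
\]
Since $\div W=0$, the Laplacian of $PP^T$ is a sum of Jacobians. For small $\Omega$ and boundary value $P=I$, Wente's inequality therefore keeps $P$ close to the orthogonal group, and no gauge has to be fixed beforehand. Lemma~\ref{lem:key} turns this observation into an existence proof for all potentials \eqref{eq:Omega}. We have not seen this construction in the literature, even for antisymmetric $\Omega$.

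The resulting equation contains exact Jacobians, so the decay estimate takes place in $L^2$. This removes the Coulomb gauge, the Hardy--BMO duality and the estimates below the exponent $2$ on which \cite{Zhu13,AZ} rely. We also avoid the curvature computations of \cite{AZ}: since \eqref{eq:system} allows a source in divergence form, only the size of the spinor terms matters. Besides basic Sobolev space theory, the proof of Theorem~\ref{thm:main} uses Schauder's fixed point theorem, the Hardy--Littlewood--Sobolev inequality, Morrey's growth theorem and Wente's inequality, whose short proof is included. The general $\epsilon$-regularity theorem of \cite{AZ} also covers domains of dimension at least three. That case plays no role in Theorems~\ref{thm:main} and~\ref{thm:smooth}, and we do not treat it.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:EL} derives the equations. Theorems~\ref{thm:system} and~\ref{thm:main} are proved in Section~\ref{sec:cont}, and Theorem~\ref{thm:smooth} in Section~\ref{sec:smooth}. Appendix~\ref{sec:app} contains two classical lemmas with their proofs.

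\section{Preliminaries}\label{sec:pre}

Repeated indices are summed, with $\alpha\in\{1,2\}$, $1\le i,j\le K$ and $0\le a,b,c,d\le K$. For matrix- and vector-valued vector fields we write $\Omega\cdot X=\Omega_\alpha X_\alpha$. Matrices carry the Hilbert--Schmidt product, and $|\cdot|$ is always a Euclidean norm. We put $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl Y=\partial_1Y_2-\partial_2Y_1$.

Write $\phi=(t,u)$ with $u\in N$. Let $\pi_N$ be the nearest point projection onto $N$, and let $\Pi(y)$ be the Euclidean orthogonal projection of $\R^{K+1}$ onto $\R\times T_yN$. Both are $C^2$. We write $\vartheta=\vartheta_i\,dy^i$ with $\vartheta_i\in C^2(N)$, and extend functions on $N$ to a neighbourhood by composing with $\pi_N$. Then $g_\cN$ is the restriction of $g_{ab}\,dy^ady^b=-\lambda(dy^0+\vartheta_idy^i)^2+dy^idy^i$. The Levi-Civita connection of $\cN$ differs from the derivative in $\R^{K+1}$ by a tensor:
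\[
  (\nabla^{\cN}_YZ)^a=\partial_YZ^a+\Gamma^a_{bc}Y^bZ^c\qquad\text{for tangent fields }Y,Z.
\]
The functions $g_{ab}\in C^2$ and $\Gamma^a_{bc}\in C^1$ do not depend on $t$. As $N$ is compact, they are bounded together with their first derivatives.

Regularity is a local question, so we work in isothermal coordinates on a disc $D$, where $g_M=e^{2\sigma}|dx|^2$. The Dirac operator of $g_M$ is $e^{-3\sigma/2}\p\, e^{\sigma/2}$, where $\p$ is the flat one \cite[Ch.~II, \S5]{LM}. After replacing $\psi$ by $e^{\sigma/2}\psi$ we may thus assume that $D$ is flat. The components $\psi^a$ are then $\mathbb C^2$-valued functions in $W^{1,4/3}\subset L^4$. We have $\p=e_\alpha\partial_\alpha$ with constant skew-Hermitian matrices $e_\alpha$, and $\p^2=-\Delta$. The action on $D$ is $\mathcal E+\mathcal S$, where
\begin{gather*}
  \mathcal E=\frac12\int_D|\nabla u|^2-\lambda(u)\,|\nabla t+\vartheta_i(u)\nabla u^i|^2,\qquad
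  \mathcal S=\frac12\int_D(\psi,\D\psi),\\
  (\psi,\xi)=g_{ab}(u)\operatorname{Re}\langle\psi^a,\xi^b\rangle_{\mathbb C^2},\qquad
  (\D\psi)^a=\p\psi^a+\Gamma^a_{bc}(u)\,\partial_\alpha\phi^b\,e_\alpha\psi^c.
\end{gather*}
The columns of $\Pi$ are $C^2$ tangent fields, and $\psi=\Pi(u)\psi$. So the product and chain rules show that, for Sobolev fields as for smooth ones, covariant derivatives are tangent to $\cN$ and compatible with $(\cdot,\cdot)$.

Finally, put $\cI f=|x|^{-1}*f$, with $f$ extended by zero. The Hardy--Littlewood--Sobolev inequality \cite[Ch.~V, Thm.~1]{Ste} states that
\begin{equation}\label{eq:HLS}
  \|\cI f\|_{L^p}\le C_p\|f\|_{L^q},\qquad 2<p<\infty,\quad \tfrac1q=\tfrac12+\tfrac1p.
\end{equation}
Since $f=\div\bigl(\frac{x}{2\pi|x|^2}*f\bigr)$, we obtain for these exponents
\begin{equation}\label{eq:div}
  L^2(D)\cdot L^p(D)\subset L^q(D)\subset\div L^p(D,\R^2).
\end{equation}

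\section{The Euler--Lagrange system}\label{sec:EL}

In this section $(\phi,\psi)$ is weakly Dirac-harmonic, and coefficients are evaluated at $u$.

\subsection{The equation of the spinor}

\begin{lem}\label{lem:dirac}
We have $\D\psi=0$. In particular, $|\p\psi|\le C|\nabla\phi||\psi|$ a.e.\ in $D$.
\end{lem}

\begin{proof}
Vary $\psi$ in the direction $\xi=\Pi\zeta$, where $\zeta\in C_c^\infty(D,\mathbb C^2\otimes\R^{K+1})$. The difference $(\psi,\D\xi)-(\D\psi,\xi)=\partial_\alpha(\psi,e_\alpha\xi)$ has integral zero, so criticality gives $\int_D(\D\psi,\Pi\zeta)=0$. The claim follows because $\D\psi$ is tangent to $\cN$ and $g_\cN$ is nondegenerate.
\end{proof}

\subsection{The equation of the map}

Following \cite{Zhu13}, we introduce
\[
  J=\lambda\,(\nabla t+\vartheta_i\nabla u^i),\qquad
  Q=\begin{pmatrix}\lambda&\lambda\vartheta\\0&I_K\end{pmatrix},\qquad
  X=Q\nabla\phi=\begin{pmatrix}J\\ \nabla u\end{pmatrix}.
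\]
Note that $Q,Q^{-1}\in W^{1,2}\cap L^\infty$ and $\Pi X=X$.

\begin{prop}\label{prop:EL}
There are an antisymmetric $\Theta\in L^2$ and a matrix $F\in W^{1,2}\cap L^\infty$, both with vanishing zeroth row, such that weakly in $D$
\begin{equation}\label{eq:EL}
  -\div X=(\Theta+FJ)\cdot X+f+\div h,\qquad
  |f|\le C|\nabla\phi||\psi|^2,\quad |h|\le C|\psi|^2.
\end{equation}
\end{prop}

\begin{proof}
Let $\eta=(\eta^0,\eta')\in C_c^\infty(D,\R\times\R^K)$ and $\xi=\Pi\eta$. For small $|s|$ consider the admissible variation
\[
  t_s=t-s(\xi^0+\vartheta_i\xi^i),\qquad u_s=\pi_N(u+s\eta'),\qquad\psi_s=\Pi(u_s)\psi.
\]
The $s$-derivatives of the integrands of $\mathcal E$ and $\mathcal S$ are dominated by a multiple of the integrable function $1+|\nabla\phi|^2+|\psi|^4+|\psi||\p\psi|$. So we may differentiate under the integral. A dot denotes the derivative at $s=0$.

We have $\dot u^i=\xi^i$, and the derivative of $\nabla t_s+\vartheta_j(u_s)\nabla u_s^j$ is $-\nabla\xi^0+(\partial_i\vartheta_j-\partial_j\vartheta_i)\xi^i\nabla u^j$. Hence
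\[
  \dot{\mathcal E}=\int_D\langle X,\nabla\xi\rangle-\langle GJ\cdot X,\xi\rangle,\qquad
  G_{0a}=0,\quad G_{i0}=\frac{\partial_i\lambda}{2\lambda^2},\quad
  G_{ij}=\partial_i\vartheta_j-\partial_j\vartheta_i.
\]
Put $F=\Pi G$, which is a $C^1$ function of $u$, and $\Theta=\Pi\,\nabla\Pi-\nabla\Pi\,\Pi$. These have the stated properties. Differentiating $\Pi^2=\Pi$ gives $\Pi\,\nabla\Pi\,\Pi=0$, so $\Theta\cdot X=-\nabla\Pi\cdot X$. Substituting $\xi=\Pi\eta$, we get
\[
  \dot{\mathcal E}=\int_D\langle X,\nabla\eta\rangle-\langle(\Theta+FJ)\cdot X,\eta\rangle.
\]

Next, $\dot\phi$ is linear in $\eta$ and $\dot\psi$ is bilinear in $(\eta,\psi)$, with real coefficients that are $C^1$ functions of $u$. Therefore
\begin{align*}
  |\dot\phi|&\le C|\eta|,&|\nabla\dot\phi|&\le C\bigl(|\nabla\phi||\eta|+|\nabla\eta|\bigr),\\
  |\dot\psi|&\le C|\psi||\eta|,&|\p\dot\psi|&\le C|\psi|\bigl(|\nabla\phi||\eta|+|\nabla\eta|\bigr),
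\end{align*}
where the last bound uses Lemma~\ref{lem:dirac}. As $\D\psi=0$, the integrand of $\dot{\mathcal S}$ is at a.e.\ point a linear function of $(\eta,\nabla\eta)$ bounded by $C|\psi|^2(|\nabla\phi||\eta|+|\nabla\eta|)$. Thus $\dot{\mathcal S}=\int_D\langle h,\nabla\eta\rangle-\langle f,\eta\rangle$ with $f,h$ as in \eqref{eq:EL}. The identity $\dot{\mathcal E}+\dot{\mathcal S}=0$ is the asserted equation.
\end{proof}

\section{The H\"older continuity of the map}\label{sec:cont}

\subsection{Higher integrability of the spinor}

The next lemma is well known, as is the contraction argument behind it; compare \cite{Wan,JKTWZ}.

\begin{lem}\label{lem:spinor}
If $\psi\in W^{1,4/3}(D)$ and $|\p\psi|\le b|\psi|$ with $0\le b\in L^2(D)$, then $\psi\in L^p_{\mathrm{loc}}(D)$ for all $p<\infty$.
\end{lem}

\begin{proof}
Fix $p>4$ and $x_0\in D$. By \eqref{eq:HLS} and H\"older's inequality, there is a small disc $B\subset D$ around $x_0$ such that the positive operator $Lv=\cI(1_Bbv)$ has norm at most $\frac12$ on both $L^4(B)$ and $L^p(B)$. Let $\chi\in C_c^\infty(B)$ equal $1$ near $x_0$, and put $v=|\chi\psi|\in L^4$. The fundamental solution of $\p$ has operator norm $(2\pi|x|)^{-1}$, so
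\[
  v\le\cI|\p(\chi\psi)|\le Lv+\cI(|\nabla\chi||\psi|)\le Lv+c\quad\text{in }B
\]
for a constant $c$, because $\psi\in L^4$ and $|x|^{-1}\in L^{4/3}_{\mathrm{loc}}$. Iterating, and using $L^kv\to0$ in $L^4$, we find $v\le\sum_{k\ge0}L^kc\in L^p(B)$.
\end{proof}

\subsection{A conservation law}

Let $Q$ and $\Omega$ be as in Theorem~\ref{thm:system}. Let $\Lambda$ be a bound for $|Q|$, $|Q^{-1}|$ and all $|F_k|$, and put
\[
  \epsilon=\|\Theta\|_{L^2(D)}+\|\nabla Q\|_{L^2(D)}+\sum_k\bigl(\|V_k\|_{L^2(D)}+\|\nabla F_k\|_{L^2(D)}\bigr).
\]
The set $\cK=\{Z\in\Mn:|ZZ^T-I|\le\frac12\}$ is compact and consists of invertible matrices.

\begin{lem}\label{lem:key}
There is $\epsilon_0=\epsilon_0(n,l,\Lambda)>0$ such that, if $\epsilon\le\epsilon_0$, then some $P\in W^{1,2}(D,\Mn)$ with values in $\cK$ satisfies
\[
  \div\bigl((\nabla P-P\Omega)Q\bigr)=0.
\]
\end{lem}

\begin{proof}
In this proof $C$ depends only on $n$, $l$ and $\Lambda$.

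\emph{Step 1: a truncated equation.} Fix a bounded continuous map $T:\Mn\to\Mn$ that is the identity on $\cK$. For $A\in L^2(D,\Mn)$, let $\tilde A\in Q+W_0^{1,2}$ solve
\[
  \Delta\tilde A=\div\bigl(T(AQ^{-1})(\nabla Q+\Omega Q)\bigr).
\]
Testing with $\tilde A-Q$ gives $\|\nabla\tilde A\|_{L^2}\le C\epsilon$. The map $A\mapsto\tilde A$ of $L^2$ into itself is continuous by dominated convergence, and its image is relatively compact by Rellich's theorem. By Schauder's theorem \cite[Cor.~11.2]{GT}, such a map has a fixed point $A$. Put
\[
  P=AQ^{-1}\in I+W_0^{1,1},\qquad W=\nabla A-T(P)(\nabla Q+\Omega Q).
\]
Then $\div W=0$ and $\|W\|_{L^2}\le C\epsilon$. Let $E=\{x\in D:P(x)\in\cK\}$. Since $\nabla P=(\nabla A-P\nabla Q)Q^{-1}$, and $T(P)=P$ on $E$,
\begin{equation}\label{eq:onE}
  \nabla P=WQ^{-1}+P\Omega\quad\text{a.e.\ on }E,\qquad\text{hence}\qquad\|\nabla P\|_{L^2(E)}\le C\epsilon.
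\end{equation}
The lemma follows from \eqref{eq:onE} once we know that $E$ has full measure.

\emph{Step 2: the truncation is inactive.} Fix $\chi\in C^\infty(\R)$ with $\chi(0)=1$ and $\chi=0$ on $[\frac14,\infty)$. The function $\beta(Z)=\chi(|ZZ^T-I|^2)$ on $\Mn$ is smooth, supported in $\cK$, and invariant under right multiplication by orthogonal matrices. Its gradient $\beta'$ therefore satisfies
\begin{equation}\label{eq:inv}
  \langle\beta'(Z),Z\theta\rangle=\frac{d}{ds}\Big|_{s=0}\beta(Ze^{s\theta})=0
  \qquad\text{for all }Z\in\Mn,\ \theta\in\mathfrak{so}(n).
\end{equation}
Each of $\beta(P)$, $\beta'(P)$ and $P^T\beta'(P)$ is a smooth function of $P$ supported in $\cK$. By the chain rule and \eqref{eq:onE}, each is bounded by $C$ and has a gradient of $L^2(D)$-norm at most $C\epsilon$. In particular $w=\beta(P)-1\in W_0^{1,2}(D)$.

Insert \eqref{eq:onE} and \eqref{eq:Omega} into $\nabla w=\langle\beta'(P),\nabla P\rangle$. The term with $\Theta$ vanishes by \eqref{eq:inv}, and what remains is
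\[
  \nabla w=\bigl\langle\beta'(P)(Q^{-1})^T,W\bigr\rangle+\sum_k\bigl\langle P^T\beta'(P),F_k\bigr\rangle V_k.
\]
This holds a.e.\ in $D$, as both sides vanish outside $E$. The right-hand side is a sum of $n^2+l$ terms $c_mU_m$ with $\div U_m=0$ and $\|U_m\|_{L^2}+\|\nabla c_m\|_{L^2}\le C\epsilon$. Hence $\Delta w=\sum_mU_m\cdot\nabla c_m$, and Wente's inequality (Lemma~\ref{lem:wente}) gives
\[
  \|\beta(P)-1\|_{L^\infty(D)}\le C\epsilon^2.
\]
If $C\epsilon_0^2<1$, then $\beta(P)\ne0$ a.e., so $P\in\cK$ a.e.
\end{proof}

\subsection{The continuity of solutions}

With Lemma~\ref{lem:key} in hand, the argument is the usual one for Rivi\`ere's conservation law \cite{Riv,RivNotes}.

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Replacing $D$ by a small disc around a given point, we may assume $\epsilon\le\epsilon_0$. Take $P$ from Lemma~\ref{lem:key} and put
\[
  A=PQ\in W^{1,2}\cap L^\infty,\qquad W=(\nabla P-P\Omega)Q,\qquad Y=A\nabla\phi.
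\]
Then $\div W=0$ and $|\nabla\phi|\le C|Y|$. By mollification, \eqref{eq:system} may be tested with any compactly supported function in $W^{1,2}\cap L^\infty$. Testing with $P^T\eta$, $\eta\in C_c^\infty$, gives $\div Y=W\cdot\nabla\phi+\nabla P\cdot h-\div(Ph)$. By \eqref{eq:div} the last two terms equal $\div\tilde h$ for some $\tilde h\in L^p$. Thus
\[
  \div Y=W\cdot\nabla\phi+\div\tilde h,\qquad\curl Y=\nabla^\perp A\cdot\nabla\phi.
\]
On any disc $B_r\subset D$ of radius $r$, let $w_1,w_2,w_3\in W_0^{1,2}(B_r,\R^n)$ solve
\[
  \Delta w_1=W\cdot\nabla\phi,\qquad\Delta w_2=\nabla^\perp A\cdot\nabla\phi,\qquad\Delta w_3=\div\tilde h.
\]
The field $H=Y-\nabla w_1-\nabla^\perp w_2-\nabla w_3$ has zero divergence and curl, so it is harmonic. Lemma~\ref{lem:wente} for $w_1,w_2$ and the energy estimate for $w_3$ give
\[
  \|Y-H\|_{L^2(B_r)}\le C\bigl(\|W\|_{L^2(B_r)}+\|\nabla A\|_{L^2(B_r)}\bigr)\|Y\|_{L^2(B_r)}+C\|\tilde h\|_{L^p}\,r^{1-2/p}.
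\]
The bracket tends to $0$ with $r$, uniformly in the centre. Lemma~\ref{lem:decay} now yields $\|\nabla\phi\|_{L^2(B_r)}\le Cr^{1-2/p}$, locally uniformly in the centre. By Morrey's growth theorem \cite[Thm.~7.19]{GT}, this bound implies $\phi\in C^{0,1-2/p}_{\mathrm{loc}}(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $2<p<\infty$ and work on a disc $D$ around a given point of $M$. By Lemmas~\ref{lem:dirac} and~\ref{lem:spinor}, after shrinking $D$ we have $|\psi|^2\in L^p(D)$. By \eqref{eq:div}, the term $f$ in \eqref{eq:EL} can be absorbed into $\div h$:
\[
  -\div X=(\Theta+FJ)\cdot X+\div h,\qquad h\in L^p(D).
\]
The zeroth row of this system says that $V=J+h^0$ is divergence free. Write $FJ\cdot X=FV\cdot X-Fh^0\cdot X$ and apply \eqref{eq:div} to the last term. As $X=Q\nabla\phi$, this gives
\[
  -\div(Q\nabla\phi)=(\Theta+FV)\cdot Q\nabla\phi+\div\hat h,\qquad\hat h\in L^p(D).
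\]
Theorem~\ref{thm:system} shows that $\phi\in C^{0,1-2/p}_{\mathrm{loc}}(D)$. Since $M$ is compact and $p$ is arbitrary, the proof is complete.
\end{proof}

\begin{rmk}
The general system of \cite{AZ} has right-hand side $\Theta\cdot Q\nabla\phi+FU\cdot G\nabla\phi+v$, where $F,G\in W^{1,2}\cap L^\infty$, $U\in L^2$, and $\div U,v\in L^q$ for some $1<q<2$. In two dimensions the H\"older continuity of its solutions follows from Theorem~\ref{thm:system} in the same way. By \eqref{eq:div}, each entry of $U$ is divergence free up to an $L^p$ field, and one expands $FUGQ^{-1}$ in these entries.
\end{rmk}

\section{The smoothness of continuous solutions}\label{sec:smooth}

For Riemannian targets Theorem~\ref{thm:smooth} is due to \cite{CJLW05}. We use the classical comparison with harmonic functions.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Choose $D$ so small that $\phi(\overline D)$ lies in one chart of the target. In this chart $\mathcal S$ has the form given in Section~\ref{sec:pre}, with the metric $g_{ab}(\phi)$ and its Christoffel symbols as coefficients. The proof of Lemma~\ref{lem:dirac}, with $\Pi=I$, gives $\D\psi=0$. By Lemma~\ref{lem:spinor} we may assume $\psi\in L^p(D)$ for all $p<\infty$. The variation $\phi^a+s\,g^{ab}(\phi)\eta_b$, with the components $\psi^a$ fixed, gives
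\begin{equation}\label{eq:chart}
  -\Delta\phi=f+\div h,\qquad
  f=c_1(\phi)(\nabla\phi,\nabla\phi)+c_2(\phi)(\nabla\phi,\psi,\psi),\quad h=c_3(\phi)(\psi,\psi),
\end{equation}
where the $c_m$ are multilinear forms depending smoothly on $\phi$.

For $B_r\subset D$, choose $w\in W_0^{1,2}(B_r)$ so that $\phi-w$ is harmonic. The maximum principle gives $|w|\le C\osc_{B_r}\phi$. Testing \eqref{eq:chart} with $w$ and using Young's inequality, we get
\[
  \int_{B_r}|\nabla w|^2\le C\Bigl(\osc_{B_r}\phi\Bigr)\int_{B_r}|\nabla\phi|^2+C\int_{B_r}|\psi|^4.
\]
The last integral is at most $Cr^{3/2}$, as $\psi\in L^{16}$. Lemma~\ref{lem:decay}, with $Y=\nabla\phi$, $H=\nabla(\phi-w)$ and $\gamma=\frac34$, then shows that $\int_{B_r}|f|\le Cr^{3/2}$ locally uniformly. Summing over dyadic annuli, we see that $\cI|f|$ is locally bounded. Since also $h\in L^p$, equation \eqref{eq:chart} and the Calder\'on--Zygmund estimates give $\nabla\phi\in L^p_{\mathrm{loc}}$ for all $p<\infty$.

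Suppose now that $\nabla\phi,\psi\in W^{k,p}_{\mathrm{loc}}$ for all $p<\infty$, as we have shown for $k=0$. By elliptic regularity, $\D\psi=0$ gives $\psi\in W^{k+1,p}_{\mathrm{loc}}$, and then \eqref{eq:chart} gives $\nabla\phi\in W^{k+1,p}_{\mathrm{loc}}$, again for all $p<\infty$. By induction, $(\phi,\psi)$ is smooth.
\end{proof}

\appendix
\section{Wente's inequality and a decay lemma}\label{sec:app}

Both lemmas and their proofs are classical. For the first, see \cite{Wen}, \cite{BC} and \cite[Thm.~3.1.2]{Hel}.

\begin{lem}\label{lem:wente}
Let $D$ be a disc, let $c\in W^{1,2}(D)$, and let $U\in L^2(D,\R^2)$ satisfy $\div U=0$. There is a unique $w\in W_0^{1,2}(D)$ with $\Delta w=U\cdot\nabla c$, and
\[
  \|w\|_{L^\infty}+\|\nabla w\|_{L^2}\le C\|U\|_{L^2}\|\nabla c\|_{L^2}
\]
with an absolute constant $C$.
\end{lem}

\begin{proof}
Uniqueness is clear. By scaling, let $D$ be the unit disc, and write $U=\nabla^\perp b$ with $b\in W^{1,2}(D)$. By bilinearity and density we may assume $b,c\in C^\infty(\overline D)$. Green's formula and Stokes' theorem give, in polar coordinates,
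\[
  2\pi w(0)=\int_D\log|x|\,db\wedge dc
  =-\int_0^1\frac{dr}{r}\int_{|x|<r}db\wedge dc
  =-\int_0^1\frac{dr}{r}\int_0^{2\pi}b\,\partial_\theta c\,d\theta.
\]
We may subtract from $b$ its mean on each circle. By Wirtinger's inequality, the inner integral is then at most $\|\partial_\theta b\|_{L^2(d\theta)}\|\partial_\theta c\|_{L^2(d\theta)}$ in absolute value. The Cauchy--Schwarz inequality gives $2\pi|w(0)|\le\|\nabla b\|_{L^2}\|\nabla c\|_{L^2}$. The equation and these norms are invariant under conformal automorphisms of $D$, so the same bound holds at every point. Finally, $\|\nabla w\|_{L^2}^2\le\|w\|_{L^\infty}\|U\|_{L^2}\|\nabla c\|_{L^2}$.
\end{proof}

\begin{lem}\label{lem:decay}
Let $Y\in L^2(D,\R^m)$ and $0<\gamma<1$. Suppose that on each disc $B_r\subset D$ there is a harmonic $H$ with
\[
  \|Y-H\|_{L^2(B_r)}\le\delta(r)\|Y\|_{L^2(B_r)}+C_0r^\gamma,
\]
where $\delta(r)\to0$ as $r\to0$. Then $\|Y\|_{L^2(B_r(x))}\le Cr^\gamma$ for small $r$, locally uniformly in $x\in D$.
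\end{lem}

\begin{proof}
As $|H|^2$ is subharmonic, $\|H\|_{L^2(B_{r/2})}\le\frac12\|H\|_{L^2(B_r)}$ for concentric discs. So $\mu(r)=r^{-\gamma}\|Y\|_{L^2(B_r(x))}$ satisfies
\[
  \mu(r/2)\le2^{\gamma-1}\bigl(1+3\delta(r)\bigr)\mu(r)+3C_0\le\kappa\,\mu(r)+3C_0
\]
for all $r\le r_0$. Here $\kappa<1$ and $r_0>0$ can be chosen uniformly for $x$ in a compact subset of $D$. Since $\mu\le(r_0/2)^{-\gamma}\|Y\|_{L^2(D)}$ on $[r_0/2,r_0]$, iteration bounds $\mu$ on $(0,r_0]$.
\end{proof}

\end{document}
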